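# A short proof that multi-filtered algebras and quantum groups are Auslander-regular and Cohen–Macaulay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Torrecillas and Lobillo proved that a class of multi-filtered algebras, including the quantized enveloping algebras, is Auslander-regular and Cohen–Macaulay. We give a short proof from textbook algebra. The Auslander and Cohen–Macaulay conditions together amount to one chain of inequalities, and that chain lifts directly through the given multi-filtration. No re-filtering theorem, filtered–graded transfer theorem or spectral sequence is used.

## 1. The theorem

Algebras are over a field $k$, and noetherian means left and right noetherian. Modules are finitely generated unless the context says otherwise. Every argument for left modules also applies to right modules. For a module $M$ over a noetherian algebra $A$, write $\operatorname{GK}M$ for its Gelfand–Kirillov dimension, and put
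$$E^i(M)=E^i_A(M)=\operatorname{Ext}^i_A(M,A),\qquad j(M)=\inf\{i: E^i(M)\ne0\}.$$

We use the standard definitions [Br, §2].

- $A$ satisfies the *Auslander condition* if $j(N)\ge i$ for every submodule $N$ of every $E^i(M)$.
- $A$ is *Auslander-regular* if, in addition, it has finite global dimension.
- $A$ is *Cohen–Macaulay* (CM) if $j(M)+\operatorname{GK}M=\operatorname{GK}A<\infty$ for all left and right modules $M\neq0$.

An *admissible order* $\preceq$ on $\mathbb N^n$ is a total order compatible with addition and having least element $0$. It is a well-order, and it extends to a group order on $\mathbb Z^n$. The unit vectors are denoted $\epsilon_i$. A *multi-filtration* of an algebra $R$ is an increasing, exhaustive family of subspaces $F_\alpha$, indexed by $(\mathbb N^n,\preceq)$, with $1\in F_0$ and $F_\alpha F_\beta\subseteq F_{\alpha+\beta}$.

Call a finite generating set $X$ of an algebra *tame* if, for $V=k+kX$, the graded algebra $\bigoplus_m V^m/V^{m-1}$ is noetherian and finitely presented.

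**Theorem 1** ([GL, Theorem 3]). *Let $\Lambda\subseteq R$ be algebras, let $\sigma_1,\dots,\sigma_s$ be automorphisms of $\Lambda$, and let $q_{ji}\in k^\times$ for $i<j$. Assume one of the following.*

- **(F)** *$R$ has a multi-filtration with $F_0=\Lambda$ and $\operatorname{gr}R=\Lambda[y_1;\sigma_1]\cdots[y_s;\sigma_s]$, where the $y_i$ are homogeneous and $\sigma_j(y_i)=q_{ji}y_i$.*
- **(P)** *$R$ has a left $\Lambda$-basis $\{x^\alpha=x_1^{\alpha_1}\cdots x_s^{\alpha_s}\}$ and, for some admissible order on $\mathbb N^s$ and all $a\in\Lambda$,*
$$x_jx_i-q_{ji}x_ix_j\in\sum_{\alpha\prec\epsilon_i+\epsilon_j}\Lambda x^\alpha,\qquad x_ia-\sigma_i(a)x_i\in\sum_{\alpha\prec\epsilon_i}\Lambda x^\alpha .$$

*Suppose that $\Lambda$ has a tame generating set $Z$ such that every $\sigma_i$ maps $\Lambda_1=k+kZ$ into itself, and filter $\Lambda$ by the powers of $\Lambda_1$. If one of the algebras*
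$$\operatorname{gr}\Lambda,\qquad \Lambda,\qquad \Lambda[y_1;\sigma_1]\cdots[y_s;\sigma_s]$$
*is Auslander-regular and CM, then so is $R$.*

Hypothesis (F) covers conditions (i) and (ii) of [GL, Theorem 1], and (P) covers condition (iii). We do not use the equivalence of those conditions or the finiteness requirements in them. The alternative $\Lambda$ is not listed in [GL]. It makes the application to the quantized enveloping algebra $U_q(C)$ immediate (Corollary 8).

### Previous work

Brown and Goodearl [BG] proved that $U_q(C)$ is Auslander-regular, and that it is CM at roots of unity. The generic CM property and Theorem 1 are due to Gómez-Torrecillas and Lobillo [GL]. I know of no simpler proof than theirs in the literature. Brown's 2026 survey still refers to it, saying that the CM property "needs more delicate filtered graded arguments" [Br, §3.2].

The proof in [GL] first establishes a re-filtering theorem, by the methods of [BGL]. This replaces the multi-filtration by an $\mathbb N$-filtration whose graded algebra is again an iterated Ore extension. The proof then filters that algebra again and invokes four results:

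- Björk's theorem lifting the Auslander condition, and the equality $j(M)=j(\operatorname{gr}M)$ extracted from its proof [Bj2];
- the McConnell–Stafford theorem on GK dimension [MS];
- Ekström's theorem on Ore extensions [E];
- the Levasseur–Stafford lemma [LS].

The application to $U_q(C)$ also uses results on quantum tori, quantum affine spaces and localization of CM algebras.

Some parts of the problem have been treated directly for multi-filtrations. Global dimension is handled in [GL2], and GK dimension in [G], with equality for finite-dimensional filtrations. Shen, Zhou and Lu lift Auslander regularity for connected graded algebras, but remark that they could not lift the CM property [SZL, Remark 2.17]. See [ZSL] for later results on graded algebras.

### What is new

The contribution is the proof. We lift the two properties together, as the single condition (1) below. This removes the need for the re-filtering theorem and for Björk's two results, whose proofs rest on spectral sequences. It also gives a general statement in which Ore extensions play no role.

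**Theorem 2.** *Let $R$ be a multi-filtered algebra such that $\operatorname{gr}R$ has a tame generating set of homogeneous elements. If $\operatorname{gr}R$ is Auslander-regular and CM, then so is $R$.*

None of the results listed above is assumed. Beyond basic homological algebra and the definition of GK dimension, Theorems 1 and 2 use only the following classical facts.

- *Hilbert's basis and syzygy theorems* [MR, 1.2.9 and 7.5.3]. If $\sigma$ is an automorphism of a noetherian ring $A$, then $A[y;\sigma]$ is noetherian and has global dimension at most $\operatorname{gldim}A+1$.
- *Gordan's alternative.* Given finitely many vectors in $\mathbb Z^n$, either a nontrivial combination of them with coefficients in $\mathbb N$ vanishes, or some integral linear form is positive on all of them.

## 2. Two conditions in one

Let $A$ be noetherian with $d=\operatorname{GK}A<\infty$. Call a module $M$ *balanced* if
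$$\operatorname{GK}E^i(M)\ \le\ d-i\ \le\ \operatorname{GK}M\qquad\text{whenever }E^i(M)\neq0. \tag{1}$$
Finite direct sums of balanced modules are balanced.

These inequalities are familiar from rings of differential operators [Bj1, Ch. 2]. The dualization in the next proof is the transpose construction of Auslander and Bridger [AB].

**Lemma 3.** *$A$ is CM and satisfies the Auslander condition if and only if all left and right modules are balanced.*

*Proof.* If $E^i(M)\ne0$, the Auslander condition gives $j(E^i(M))\ge i\ge j(M)$. The CM property turns this into (1).

Conversely, suppose that all modules are balanced, and let $M\ne0$. We claim that $\operatorname{GK}M\le d-p$ for every integer $p$ with $0\le p\le j(M)$. This is trivial for $p=0$. For $p\geq1$, dualize a resolution $P_\bullet\to M$ by finitely generated projectives. Since $E^i(M)=0$ for $i<p$, we obtain a projective resolution
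$$0\to P_0^*\to P_1^*\to\dots\to P_p^*\to N\to0$$
of the cokernel $N$. Dualizing again gives $E^p(N)=\operatorname{coker}(P_1\to P_0)=M$. As $N$ is balanced, the claim follows.

Thus $j(M)$ is finite and $\operatorname{GK}M\le d-j(M)$. The reverse inequality is (1) with $i=j(M)$, so $A$ is CM. Finally, if $0\ne N'\subseteq E^i(M)$, then $j(N')=d-\operatorname{GK}N'\ge i$ by (1). ∎

## 3. Lifting through a multi-filtration

Let $R$ be multi-filtered, and put $S=\operatorname{gr}R$.

A *filtration* of a vector space $U$ is an increasing family of subspaces $U_{\preceq\gamma}$, $\gamma\in\mathbb Z^n$, with two properties. Each $u\neq0$ has a least index, $\deg u$, at which it appears. All these degrees lie in one translate of $\mathbb N^n$. In particular the degrees are well-ordered, and $\operatorname{gr}U=0$ only if $U=0$. The class of $u$ in $\operatorname{gr}_{\deg u}U$ is its *symbol*. For a filtered $R$-module we require $F_\alpha M_{\preceq\gamma}\subseteq M_{\preceq\alpha+\gamma}$.

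Subspaces and quotients inherit filtrations, and $\operatorname{gr}(U/U')=\operatorname{gr}U/\operatorname{gr}U'$. Induction on degree gives the usual lifting principle:

> **(L)** If $\pi:U\to U''$ is a filtered map and $\operatorname{gr}\pi$ is onto, then $\pi(U_{\preceq\gamma})=U''_{\preceq\gamma}$ for all $\gamma$. Hence $\pi$ is onto and $\operatorname{gr}\ker\pi=\ker\operatorname{gr}\pi$.

A module filtration is *good* if $\operatorname{gr}M$ is finitely generated. Every finitely generated module has one, being a quotient of some $R^r$. Conversely, given a good filtration, lift homogeneous generators of $\operatorname{gr}M$ to $M$. By (L), the resulting map $\bigoplus_j Re_j\to M$ is onto, where $e_j$ is given the degree of the $j$-th generator.

Applied to one-sided ideals, this shows that $R$ is noetherian if $S$ is. In particular, an algebra with a tame generating set is noetherian.

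**For the rest of this section, $S$ has a tame generating set $X$ of homogeneous elements, and $M,N$ are $R$-modules with good filtrations.**

The first lemma is the classical elementary estimate; compare [Bj1] and [SZL, Lemma 2.14].

**Lemma 4.** *$\operatorname{Ext}^i_R(M,N)$ has a filtration whose associated graded space is a subquotient of $\operatorname{Ext}^i_S(\operatorname{gr}M,\operatorname{gr}N)$. For $N=R$ it is a subquotient as a right $S$-module, so the filtration is good.*

*Proof.* Repeat the construction above on successive kernels. By (L), this gives a resolution $L_\bullet\to M$ by filtered free modules of finite rank such that $\operatorname{gr}L_\bullet$ resolves $\operatorname{gr}M$. The terms of $C=\operatorname{Hom}_R(L_\bullet,N)$ are finite sums of shifted copies of $N$. So $C$ is a filtered complex with $\operatorname{gr}C=\operatorname{Hom}_S(\operatorname{gr}L_\bullet,\operatorname{gr}N)$. Its boundaries and cycles satisfy
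$$\mathrm B^i(\operatorname{gr}C)\subseteq\operatorname{gr}\mathrm B^i(C)\subseteq\operatorname{gr}\mathrm Z^i(C)\subseteq \mathrm Z^i(\operatorname{gr}C),$$
and the quotient of the middle terms is $\operatorname{gr}\mathrm H^i(C)$. ∎

The second lemma is a multi-filtered version of [MS, Theorem 1.3]. Imitating an order by a weight on finitely many relations is a standard Gröbner device [MoR], which also underlies [BGL] and [GL]. Here it serves only to count words.

**Lemma 5.** $\operatorname{GK}M=\operatorname{GK}\operatorname{gr}M$.

*Proof.* Let $P=k\langle X\rangle$ be the free algebra. Let $W=\bigoplus_jPe_j$ be the free $P$-module on a finite set of homogeneous generators of $\operatorname{gr}M$. Each word $u\in P$ or $ue_j\in W$ has a degree in $\mathbb Z^n$ and a length, namely that of $u$. For nonzero $f$ in $P$ or $W$, let $\bar f$ be its component of highest degree and $f^\circ$ its component of greatest length. For a subspace $U$, let $\bar U$ and $U^\circ$ be the spans of these components.

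Lift the generators to $R$ and $M$. By (L), we obtain surjections $P\to R$ and $W\to M$ whose kernels $I$ and $K$ satisfy
$$S=P/\bar I,\qquad \operatorname{gr}M=W/\bar K.$$

*Step 1: finitely many relations.* By tameness, $T=P/(\bar I)^\circ$ is finitely presented and noetherian. So the ideal $(\bar I)^\circ$ is finitely generated, and so is the submodule $(\bar K)^\circ/(\bar I)^\circ W$ of $\bigoplus_jTe_j$. Since $\bar I$ and $\bar K$ are graded by degree, the generators can be taken of the form $(\bar f)^\circ$, with $f$ ranging over finite sets $I_0\subset I$ and $K_0\subset K$. Put
$$G=\{\,urve_j,\ ug\ :\ r\in I_0,\ g\in K_0,\ u,v\text{ words},\ j\text{ arbitrary}\,\}\subseteq K .$$
The elements $(\bar f)^\circ$, $f\in G$, span $(\bar K)^\circ$. Cancelling longest terms repeatedly, we conclude:

> (∗) Every element of $\bar K$ that is homogeneous of degree $\gamma$ and has length at most $\ell$ is a linear combination of elements $\bar f$, $f\in G$, of degree $\gamma$ and length at most $\ell$.

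*Step 2: a weight.* Consider the vectors $\epsilon_i$ and the vectors $\deg f-\deg u$, where $f\in I_0\cup K_0$ and $u$ is a word occurring in $f-\bar f$. These finitely many vectors are all $\succ0$. By Gordan's alternative, some integral linear form $w$ is positive on them. Scale $w$ so that its values on them exceed the lengths of all members of $I_0\cup K_0$.

Give each word $u$ the weight $\operatorname{length}(u)+w(\deg u)$. For $f\in I_0\cup K_0$, every word of $f-\bar f$ is then lighter than every word of $\bar f$. Weights add under multiplication, so the same holds for all $f\in G$.

*Step 3: counting.* Let $W_m$ be the span of the words in $W$ of weight at most $m$. Every letter has weight at least $1$, so $W_m$ is finite-dimensional. It is also graded by degree, so $\overline{K\cap W_m}\subseteq\bar K\cap W_m$.

By (∗), the space $\bar K\cap W_m$ is spanned by elements $\bar f\in W_m$ with $f\in G$. By Step 2, each such $f$ lies in $K\cap W_m$. Therefore
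$$\overline{K\cap W_m}=\bar K\cap W_m .$$
Taking highest components preserves the dimension of a subspace. Hence the images of $W_m$ in $M$ and in $\operatorname{gr}M$ have the same dimension.

Finally, there is a constant $c$ such that every word of length $\ell$ has weight between $\ell-c$ and $c\ell+c$. So the growth of these dimensions computes both GK dimensions. ∎

**Proposition 6.** *Suppose that $d=\operatorname{GK}S<\infty$. Then $\operatorname{GK}R=d$. If $\operatorname{gr}M$ is balanced, so is $M$.*

*Proof.* The first assertion is Lemma 5 for $M=R$. If $E^i_R(M)\ne0$, then $E^i_S(\operatorname{gr}M)\neq0$ by Lemma 4. Lemmas 4 and 5 now give
$$\operatorname{GK}E_R^i(M)=\operatorname{GK}\operatorname{gr}E_R^i(M)\le\operatorname{GK}E_S^i(\operatorname{gr}M)\le d-i\le\operatorname{GK}\operatorname{gr}M=\operatorname{GK}M.\qquad∎$$

**Proof of Theorem 2.** We have seen that $R$ is noetherian. By Lemma 4, $\operatorname{Ext}_R^i(M,N)=0$ for all finitely generated $M,N$ and all $i>\operatorname{gldim}S$. So $R$ has finite global dimension. By Lemma 3 and Proposition 6, all $R$-modules are balanced. Apply Lemma 3 again. ∎

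## 4. Adjoining one variable

The next lemma takes the place of [E] and [LS].

**Lemma 7.** *Let $X$ be a tame generating set of $A$, let $\sigma$ be an automorphism of $A$ mapping $V=k+kX$ into itself, and let $B=A[y;\sigma]$. Then $X\cup\{y\}$ is a tame generating set of $B$. If $A$ is Auslander-regular and CM, so is $B$.*

*Proof.* Since $V$ is finite-dimensional, $\sigma(V)=V$. Hence
$$(V+ky)^m=\bigoplus_{i\le m}y^iV^{m-i}.$$
The associated graded algebra is $(\operatorname{gr}A)[y;\operatorname{gr}\sigma]$, which is noetherian and finitely presented. This proves tameness.

If an $A$-module $N$ has growth function $f(m)$, the same formula shows that $B\otimes_AN$ has growth function $g(m)=\sum_{i\le m}f(i)$. Since $mf(m)\le g(2m)$ and $g(m)\le(m+1)f(m)$, induction from $A$ to $B$ raises GK dimension by one.

Now let $A$ be Auslander-regular and CM, with $\operatorname{GK}A=d$. Then $B$ has finite global dimension and $\operatorname{GK}B=d+1$. By Lemma 3, all $A$-modules are balanced, and we must show the same for $B$-modules.

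*Induced modules are balanced.* We have $E^i_B(B\otimes_AN)=E^i_A(N)\otimes_AB$, so all three terms of (1) increase by one.

*Modules $N$ killed by $y$ are balanced.* Take the long exact sequence associated with
$$0\to By\otimes_AN\to B\otimes_AN\to N\to0 .$$
Its maps $E^i_A(N)\otimes_AB\to E^i_A(N)\otimes_Ay^{-1}B$ come from the inclusion $B\subset y^{-1}B=\operatorname{Hom}_B(By,B)$. This inclusion splits as a map of left $A$-modules, so those maps are injective. We obtain Rees's formula
$$E^0_B(N)=0,\qquad E^{i+1}_B(N)=E^i_A(N)\otimes_A(y^{-1}B/B).$$
The last module is $E^i_A(N)$ twisted by an automorphism of $A$, with $y$ acting as zero. Since $(d+1)-(i+1)=d-i$, all three terms of (1) are unchanged.

*Graded modules are balanced.* Let $M=\bigoplus M_m$ be graded by $y$-degree. The kernel and cokernel of $y$ on $M$ are finitely generated graded modules killed by $y$, so they vanish in large degrees. Thus $M_{\ge m}\cong B\otimes_AM_m$ for large $m$. Each $M_{\ge i}/M_{\ge i+1}$ is killed by $y$. So $M$ has a finite chain of submodules with balanced factors. This chain is a good filtration when all of $B$ is placed in degree $0$, and Proposition 6 shows that $M$ is balanced.

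*All modules are balanced.* Filter $B$ by $y$-degree, so that $\operatorname{gr}B=B$, and apply Proposition 6. ∎

## 5. Proof of Theorem 1

We first check that (P) implies (F), with $F_\alpha=\sum_{\beta\preceq\alpha}\Lambda x^\beta$. Consider a product of elements of $\Lambda$ and of the $x_i$ in which $x_i$ occurs $\alpha_i$ times. Finitely many uses of the relations bring it to the form $ax^\alpha$, and each use contributes only error terms that are products with exponent $\prec\alpha$. By induction on $\alpha$, the product lies in $F_\alpha$.

So $F$ is a multi-filtration with $F_0=\Lambda$. The symbols $y_i$ of the $x_i$ satisfy $y_jy_i=q_{ji}y_iy_j$ and $y_ia=\sigma_i(a)y_i$, and the $y^\alpha$ form a left $\Lambda$-basis of $\operatorname{gr}R$. This is (F).

Now assume (F), and put $S=\operatorname{gr}R$. Each $\sigma_j$ is an automorphism of $\Lambda[y_1;\sigma_1]\cdots[y_{j-1};\sigma_{j-1}]$ preserving $\Lambda_1+ky_1+\dots+ky_{j-1}$. So Lemma 7 applies at each of the $s$ steps. In particular, $Z\cup\{y_1,\dots,y_s\}$ is a tame generating set of $S$ consisting of homogeneous elements.

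The property "Auslander-regular and CM" therefore passes

- from $\operatorname{gr}\Lambda$ to $\Lambda$ by Theorem 2, since a basis of the degree-one part of $\operatorname{gr}\Lambda$ is a tame generating set;
- from $\Lambda$ to $S$ by Lemma 7;
- from $S$ to $R$ by Theorem 2. ∎

**Corollary 8** ([GL, Theorem 5]). *The quantized enveloping $\mathbb C(q)$-algebra $U_q(C)$ of a Cartan matrix $C$ is Auslander-regular and CM.*

*Proof.* We use the same structural input as [GL], namely [DP, Proposition 10.1]. It provides a multi-filtration of $U_q(C)$ with
$$F_0=\Lambda=\mathbb C(q)[K_1^{\pm1},\dots,K_t^{\pm1}],$$
whose graded algebra is a skew polynomial ring over $\Lambda$ in the symbols of the root vectors. These symbols commute with one another and with the $K_i$ up to powers of $q$.

Thus (F) holds, and every $\sigma_j$ rescales the elements of $Z=\{K_i^{\pm1}\}$. The set $Z$ is tame because $\operatorname{gr}\Lambda$ is commutative and finitely generated.

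The commutative Laurent ring $\Lambda$ is Auslander-regular and CM. Indeed, it is a regular affine domain, so $E^i(M)$ is supported in codimension at least $i$ and vanishes for $i<\operatorname{codim}\operatorname{Supp}M$. This is (1). Theorem 1 now applies. ∎
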